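\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\fW{\mathfrak{W}}
\newcommand\bi{\mathbf{i}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\ccw{\mathord{\circlearrowleft}}
\newcommand\cw{\mathord{\circlearrowright}}
\newcommand\cls[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

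\title{Categorification of Frobenius W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetric Frobenius superalgebra over a field of characteristic zero and let $k$ be an integer. We prove that the trace of the Frobenius Heisenberg category $\Heis_{A,k}$ is isomorphic, as an algebra, to the enveloping algebra of the Frobenius W-algebra of $A$ at central charge $k$. Such an isomorphism was conjectured by Reeks and Savage, and was known when $A$ is the ground field and $k=-1$. The proof treats $A$ as a variable: commutators in the trace are given by universal formulas indexed by surfaces, and these formulas are determined by their values on semisimple algebras. As an application, we obtain W-algebra modules from the cocenters of cyclotomic wreath product algebras and compute their characters.
\end{abstract}

\maketitle

\section{Introduction}

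Khovanov's Heisenberg category \cite{Kho14} is a diagrammatic model for natural transformations between induction and restriction functors for the symmetric groups. Building on Brundan's presentation by an inversion relation \cite{Bru18}, Savage \cite{Sav19} placed it in a family of monoidal supercategories $\Heis_{A,k}$, indexed by a Frobenius superalgebra $A$ and a central charge $k \in \Z$, and related their Grothendieck rings to lattice Heisenberg algebras. Zigzag algebras give the categories of \cite{CL12}, which act on Hilbert schemes. For symmetric $A$, a basis theorem was proved in \cite{BSW21}.

A monoidal category has a second decategorification, its trace, which sees all endomorphisms and not only idempotents. Cautis, Lauda, Licata and Sussan \cite{CLLS18} identified the trace of Khovanov's category with a quotient of the enveloping algebra of $W_{1+\infty}$. Twisted and quantum analogues appear in \cite{OR17,MS22}. Reeks and Savage \cite{RS20} attached a Lie superalgebra, the \emph{Frobenius W-algebra}, to every symmetric $A$. They showed that the trace of $\Heis_{A,k}$ is isomorphic as a vector space to a central reduction of its enveloping algebra, checked some commutators, and conjectured an isomorphism of algebras. To our knowledge the conjecture has remained open, except when $A$ is the ground field and $k=-1$, where it is essentially the theorem of \cite{CLLS18}.

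In this paper we establish the algebra isomorphism for all $A$ and $k$. The proof in \cite{CLLS18} depends on the fact that $W_{1+\infty}$ has few generators, and this fails for general $A$. We use instead the central idea of \cite{Sav19}, that one list of relations serves all Frobenius superalgebras at once. It implies that every commutator in the trace is given by a formula independent of $A$. Although $A$ need not deform to a semisimple algebra, we show that semisimple algebras determine all such formulas.

Fix a field $\kk$ of characteristic zero and $k \in \Z$. Let $A$ be a symmetric Frobenius superalgebra. Thus $A$ is finite dimensional and has an even linear form $\tr$ such that $\tr(aa')$ is nondegenerate and supersymmetric. Choose a homogeneous basis $B$, with dual basis defined by $\tr(b^\vee b') = \delta_{b,b'}$. For a superalgebra $R$, let $Z(R)$ be its supercenter and $C(R) = R/[R,R]$ its cocenter; all commutators are supercommutators. Following \cite[\S2.2]{RS20}, put
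\[
  a \diamond a' = \sum_{b \in B} (-1)^{\bar a' \bar b}\, a b a' b^\vee,
  \qquad
  \kappa = \sum_{b \in B} b \diamond b^\vee .
\]
Then $\kappa \in Z(A)$, so that $\kappa$ acts on $C(A)$, and $\diamond$ descends to $C(A)$ by \cite[Prop.~2.1]{RS20}.

For $f,g \in \kk[y]$ and $m,n \in \Z$, define
\begin{align*}
  \{f,g\}_{m,n} &= \frac{1}{\hbar} \Big( f\big(y + \tfrac{n\hbar}{2}\big)\, g\big(y - \tfrac{m\hbar}{2}\big) - f\big(y - \tfrac{n\hbar}{2}\big)\, g\big(y + \tfrac{m\hbar}{2}\big) \Big), \\
  S_m(f) &= \sgn(m) \sum_{j=1}^{|m|} f\Big( \big(j - \tfrac{|m|+1}{2}\big) \hbar \Big),
  \qquad
  \nabla f = \frac{f(y + \frac{\hbar}{2}) - f(y - \frac{\hbar}{2})}{\hbar}.
\end{align*}
These are polynomials in $y$ and $\hbar^2$. \emph{Whenever such a polynomial is applied to an element of $A$ or $C(A)$, we substitute $\kappa$ for $\hbar^2$.} We present the Frobenius W-algebra as follows.

\begin{defin} \label{def:W}
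  The Lie superalgebra $\fW(A)$ is the direct sum of an even central line $\kk K$ and copies $w_m(C(A)[y])$ of $C(A)[y]$, for $m \in \Z$, with bracket
  \[
    [w_m(fa), w_n(ga')] = w_{m+n} \big( \{f,g\}_{m,n}\, a \diamond a' \big) + \delta_{m,-n} \tr \big( S_m(fg)\, a \diamond a' \big) K
  \]
  for $f,g \in \kk[y]$ and $a,a' \in C(A)$.
\end{defin}

For $A = \kk$ with $\tr = \id$, this is the central extension $W_{1+\infty}$ of the Lie algebra of differential operators on the circle \cite{KR93}, with $w_m(f) = z^m f(z \partial_z + \frac{m+1}{2})$. For general $A$, the Jacobi identity will come out of our proof. If $\kappa = 0$, as happens for zigzag algebras, then
\[
  [w_m(y^r a), w_n(y^s a')] = (rn - sm)\, w_{m+n}(y^{r+s-1} a \diamond a') + \delta_{m,-n} \delta_{r+s,0}\, m \tr(a \diamond a') K.
\]

We now recall \cite[Def.~1.1]{Sav19}. The strict monoidal supercategory $\Heis_{A,k}$ is generated by objects $\sQ_+$ and $\sQ_-$, drawn as upward and downward strands, and by a dot $x \colon \sQ_+ \to \sQ_+$, tokens $\beta_a \colon \sQ_+ \to \sQ_+$ for $a \in A$, a crossing $s \colon \sQ_+\sQ_+ \to \sQ_+\sQ_+$, a cup $c \colon \one \to \sQ_-\sQ_+$, and a cap $d \colon \sQ_+\sQ_- \to \one$. The map $a \mapsto \beta_a$ is a superalgebra homomorphism, crossings satisfy the relations of the symmetric groups, tokens commute with dots and slide through crossings, and
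\begin{equation} \label{eq:dotslide}
  (x \otimes 1) s - s (1 \otimes x) = \sum_{b \in B} \beta_b \otimes \beta_{b^\vee}.
\end{equation}
The cup and cap satisfy the zigzag identities, and rotating $s$ gives $t \colon \sQ_+\sQ_- \to \sQ_-\sQ_+$. For $k \ge 0$, the inversion relation requires that $t$ and the caps $d(x^r \beta_b \otimes 1)$, for $0 \le r < k$ and $b \in B$, form an isomorphism $\sQ_+\sQ_- \to \sQ_-\sQ_+ \oplus \one^{\oplus k \dim A}$. For $k<0$, it requires that $t$ and the cups $(1 \otimes x^r \beta_b) c$, for $0 \le r < -k$, form an isomorphism $\sQ_+\sQ_- \oplus \one^{\oplus (-k \dim A)} \to \sQ_-\sQ_+$.

By \cite[Th.~1.2, Th.~1.3]{Sav19}, there are also a leftward cup $c'$, cap $d'$, and crossing $t'$. Since $A$ is symmetric, diagrams are invariant under isotopy, up to the sign rule for odd tokens. For $r \in \Z$ there are counterclockwise and clockwise bubbles $\ccw_r(a), \cw_r(a) \in \End(\one)$ with $r$ dots and a token $a$. They satisfy
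\begin{gather}
  \ccw_r(a) = \delta_{r,-k-1} \tr(a) \quad (r \le -k-1), \qquad
  \cw_r(a) = -\delta_{r,k-1} \tr(a) \quad (r \le k-1), \label{eq:grass1} \\
  \sum_{i+j=N-2} \sum_{b \in B} \cw_j(ab)\, \ccw_i(b^\vee) = -\delta_{N,0} \tr(a). \label{eq:grass2}
\end{gather}

The \emph{trace} $\Tr(\Heis_{A,k})$ is the quotient of $\bigoplus_X \End(X)$ by the span of all $gh - (-1)^{\bar g \bar h} hg$, for $g \colon X \to Y$ and $h \colon Y \to X$. We write $\cls{g}$ for the class of $g$. The product is $\cls{g}\cls{h} = \cls{g \otimes h}$.

The affine wreath product algebra $W_n$ of \cite{Sav20}, which is $\kk[x_1,\dotsc,x_n] \otimes A^{\otimes n} \otimes \kk S_n$ as a vector space, acts on $\sQ_+^n$. We number strands from right to left, write $a^{(i)}$ for a token on strand $i$, and set $\sigma_n = s_1 \dotsm s_{n-1}$. For $n>0$ define
\begin{equation} \label{eq:Ln}
  L_n(y^r a) = \cls{ \Big( \frac{x_1 + \dotsb + x_n}{n} \Big)^{r} a^{(1)} \sigma_n },
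\end{equation}
and let $L_{-n}(y^r a)$ be the class of the same diagram rotated through $180^\circ$. Next define
\begin{equation} \label{eq:Lambda}
  \Lambda(y^N a) = - \sum_{i+j=N-2} (j+1) \sum_{b \in B} \cw_j(ab)\, \ccw_i(b^\vee), \qquad N \ge 0.
\end{equation}
By \eqref{eq:grass1}, the sum is finite and $\Lambda(a) = k \tr(a)$. The operator $\nabla$ on $A[y]$ is surjective with kernel $A$, so we may define $L_0$ by
\begin{equation} \label{eq:L0}
  L_0(\nabla h) = k \tr(h(0)) - \cls{\Lambda(h)}, \qquad h \in A[y].
\end{equation}
Each $L_m$ factors through $C(A)[y]$; see Lemma~\ref{lem:descend}. Our main result is the following. All theorems of this introduction are proved in Section~\ref{sec:proofs}.

\begin{theo} \label{theo:main}
  For every symmetric Frobenius superalgebra $A$ and every $k \in \Z$, there is an isomorphism of superalgebras
  \[
    U(\fW(A))/(K-k) \xrightarrow{\ \cong\ } \Tr(\Heis_{A,k}), \qquad w_m(h) \mapsto L_m(h).
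  \]
  If $A$ is $\Z$-graded and $\tr$ has degree $-\Delta$, it preserves degrees when $x$ and $y$ have degree $\Delta$.
\end{theo}

This is the algebra isomorphism conjectured in \cite{RS20}. Our signs and normalizations are adapted to \cite{Sav19}. The theorem concerns the generators defined above, which we have not compared one by one with those of \cite{RS20}. The next result shows what happens if the powers of the mean in \eqref{eq:Ln} are replaced by other symmetric polynomials.

\begin{theo} \label{theo:cycle}
  For every symmetric polynomial $P$ in $n \ge 1$ variables and every $a \in A$,
  \begin{equation} \label{eq:cycle}
    \cls{P(x_1,\dotsc,x_n)\, a^{(1)} \sigma_n}
    = L_n \Big( P\big( y - \tfrac{n-1}{2}\hbar,\ y - \tfrac{n-3}{2}\hbar,\ \dotsc,\ y + \tfrac{n-1}{2}\hbar \big)\, a \Big).
  \end{equation}
\end{theo}

By Theorem~\ref{theo:main}, $\fW(A)$ acts on the trace of any module category over $\Heis_{A,k}$. As anticipated in \cite{RS20}, this applies to the action on Hilbert schemes from \cite{CL12}. It also applies to cyclotomic quotients. Fix $\ell \ge 1$ and even elements $\zeta_1,\dotsc,\zeta_\ell \in Z(A)$. Let $W_n^\zeta$ be the quotient of $W_n$ by the ideal generated by $\prod_{j=1}^\ell (x_1 - \zeta_j^{(1)})$, and let $W_0^\zeta = \kk$.

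\begin{theo} \label{theo:cyclotomic}
  The space $\bigoplus_{n \ge 0} C(W_n^\zeta)$ is a $\fW(A)$-module on which $K$ acts by $-\ell$. It is generated by $1 \in C(W_0^\zeta)$, which is annihilated by $w_m(h)$ for $m<0$. If the even and odd parts of $C(A)$ have dimensions $d_0$ and $d_1$, then
  \[
    \sum_{n \ge 0} \dim C(W_n^\zeta)\, q^n = \prod_{m \ge 1} \frac{(1+q^m)^{\ell d_1}}{(1-q^m)^{\ell d_0}}.
  \]
\end{theo}

For $A=\kk$, the dimension formula is equivalent to Brundan's formula for the centers of degenerate cyclotomic Hecke algebras \cite{Bru08}.

The main new tool is the reduction to semisimple algebras, Proposition~\ref{prop:transfer}. It is similar in spirit to the universality arguments for Hilbert schemes in \cite{EGL01}, and it rests on the description of symmetric Frobenius algebras by open cobordisms \cite{LP08}. The vector space structure of the trace (Proposition~\ref{prop:PBW}) is due to \cite{RS20}; we include an argument for our generators, which also yields Theorem~\ref{theo:cyclotomic}. In the case $A=\kk$, we follow \cite{CLLS18,MS22} in reducing to a few relations, and \cite{Sol10,CH16} in testing cocenters against induced modules.

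Like the conjecture, our results assume that $A$ is symmetric. They therefore do not cover the Clifford superalgebra treated in \cite{OR17}. It would be interesting to extend the method to nontrivial Nakayama automorphisms, and to the quantum Frobenius Heisenberg categories of \cite{BSW22}.

\section{Consequences of varying the Frobenius superalgebra}

In this section $k$ is fixed and $A$ varies. Our goal is to reduce Theorem~\ref{theo:cycle} and the relation
\begin{equation} \label{eq:bracket}
  [L_m(fa), L_n(ga')] = L_{m+n} \big( \{f,g\}_{m,n}\, a \diamond a' \big) + \delta_{m,-n}\, k \tr \big( S_m(fg)\, a \diamond a' \big)
\end{equation}
to the semisimple case, and to prove them in that case. By a \emph{split semisimple} algebra we mean a purely even algebra
\begin{equation} \label{eq:ss}
  A = \prod_i M_{N_i}(\kk), \qquad \tr\big( (a_i)_i \big) = \sum_i \lambda_i^{-1} \trace(a_i), \qquad \lambda_i \in \kk^\times,
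\end{equation}
with finitely many factors. Here $\trace$ is the ordinary trace of a matrix or linear operator.

\subsection{Universal operations}

A \emph{universal operation} $\omega \colon A^{\otimes p} \to A^{\otimes q}$ is a linear combination, chosen independently of $A$, of composites of tensor products of the following maps: the identity, the multiplication, the unit, $\tr$, the copairing $1 \mapsto \sum_b b \otimes b^\vee$, and the signed flip. For example, $a \otimes a' \mapsto \kappa^g a \diamond a'$ is universal for each $g \ge 0$.

\begin{prop} \label{prop:surfaces}
  Let $\omega$ be a universal operation. If the induced map $A^{\otimes p} \to C(A)^{\otimes q}$ is zero for all split semisimple $A$, then it is zero for all symmetric Frobenius superalgebras $A$.
\end{prop}

\begin{proof}
  The form $\tr(aa')$ identifies $Z(A)$ with the dual of $C(A)$. So we consider the scalar $\hat\omega$ obtained by pairing $\omega(a_1 \otimes \dotsb \otimes a_p)$ with $z_1 \otimes \dotsb \otimes z_q$, where $z_j \in Z(A)$.

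  The category of open two-dimensional cobordisms is the free symmetric monoidal category on a symmetric Frobenius algebra \cite{LP08}. Apply this to the category of superspaces. We see that $\hat\omega$ is a linear combination, with coefficients independent of $A$, of evaluations of compact oriented surfaces. Each component of such a surface has nonempty boundary, and $a_1,\dotsc,a_p,z_1,\dotsc,z_q$ label intervals in the boundary. The evaluation depends only on the labelled oriented surface up to homeomorphism.

  Since $z_j$ is central, multiplication by $z_j$ can be passed through products and copairings and from one side of a factor to the other. Hence the label $z_j$ can be moved anywhere on the boundary of its component. By the classification of surfaces, the evaluation therefore depends, for every $A$, only on the multiset of \emph{types} of the components. Here the type $\gamma = (g,w,E,J)$ of a component records its genus $g$, the number $w$ of boundary circles carrying no $a_i$, the set $E$ of cyclic words in the $a_i$ carried by its other boundary circles, and the set $J$ of those $j$ for which it carries $z_j$. Collecting the surfaces with the same multiset of types gives a polynomial $\Omega$ in commuting variables indexed by types. It suffices to show that $\Omega = 0$.

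  For $A = M_N(\kk)$ with $\tr = \lambda^{-1} \trace$, the copairing is $\lambda \sum_{i,j} E_{ij} \otimes E_{ji}$. Summing over matrix indices along each boundary circle, we find that a connected surface of type $\gamma$ has the value
  \[
    \varphi_\gamma = \lambda^{2g + w + |E| - 2}\, N^w \prod_{\epsilon \in E} \trace(a_\epsilon) \prod_{j \in J} z_j,
  \]
  where $a_\epsilon$ is the product along the word $\epsilon$. View $\varphi_\gamma$ as a function on the set $\mathcal{X}$ of all tuples $(N,\lambda,a_1,\dotsc,a_p,z_1,\dotsc,z_q)$ with $a_i \in M_N(\kk)$ and $z_j \in \kk$.

  These functions are linearly independent. Indeed, by rescaling the $a_i$ and $z_j$ we need only consider types involving the same labels. The possible sets $E$ then correspond to the permutations $\pi$ of the indices $i$ that occur. For $N \ge p$, setting $a_i = E_{i,\pi(i)}$ makes the product of traces equal to $1$ for one $E$ and to $0$ for all others. Once $E$ is fixed, the exponents of $N$ and $\lambda$ determine $w$ and $g$.

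  Let $\Gamma$ be the finite set of types occurring in $\Omega$. We have shown that the image of $\varphi = (\varphi_\gamma) \colon \mathcal{X} \to \kk^\Gamma$ spans $\kk^\Gamma$. On a product of matrix algebras, a connected surface evaluates to the sum of its values on the factors. So the hypothesis says that $\Omega$ vanishes on every finite sum of points of $\varphi(\mathcal{X})$. In characteristic zero these sums are Zariski dense in $\kk^\Gamma$. Hence $\Omega = 0$.
\end{proof}

\subsection{Universal classes}

Let $D$ be a diagram made of dots, crossings, cups, and caps, with $q$ empty slots for tokens, numbered from top to bottom. Filling the slots gives a linear map $D \colon A^{\otimes q} \to \Hom(X,Y)$. A \emph{universal morphism} is a finite sum of composites $D \circ \omega \colon A^{\otimes p} \to \Hom(X,Y)$, where each $\omega$ is a universal operation. A \emph{universal class} is a finite sum of maps $A^{\otimes p} \to \Tr(\Heis_{A,k})$ obtained by taking classes of universal endomorphisms. In both cases the same expression is used for all $A$.

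Changing the heights of tokens only introduces signed flips. So universal morphisms are closed under isotopy, composition, and tensor product, and universal classes are closed under multiplication.

For symmetric $A$, the relations listed in \cite[Th.~1.2, Th.~1.3]{Sav19} are all equalities of universal morphisms. Tokens enter them only through products, $\tr$, and sums over dual bases; their parity signs are those of the signed flip; and their sums over numbers of dots have bounds independent of $A$, by \eqref{eq:grass1}. The bubbles with $r<0$ are universal too. They are defined there by determinants of genuine bubbles, whose tokens are given by iterating the coproduct $a \mapsto \sum_b ab \otimes b^\vee$. In particular, $a \mapsto L_m(y^r a)$ is a universal class for all $m$ and $r$.

\begin{lem} \label{lem:descend}
  The elements $\ccw_r(a)$, $\cw_r(a)$, and $L_m(y^r a)$ depend only on the image of $a$ in $C(A)$. Furthermore, $L_0(y^r a) - \cls{\ccw_{r-k}(a)}$ is a universal class involving only the bubbles $\ccw_{j-k}$ with $0 \le j < r$.
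\end{lem}

\begin{proof}
  A token can be carried once around a genuine bubble, and also once around the circle obtained by closing up $\sigma_n$. This proves the first statement for these elements. The coproduct descends to a map $C(A) \to C(A) \otimes C(A)$, namely the transpose of the multiplication of $Z(A)$. This gives the first statement for the remaining bubbles, for $\Lambda$, and so for $L_0$.

  Call a universal expression in the $\ccw_{j-k}$, $0 \le j < r$, \emph{lower}. By \eqref{eq:grass1}, \eqref{eq:grass2} and induction on $r$, we have $\cw_{r+k}(a) = \ccw_{r-k}(a)$ up to lower terms. In \eqref{eq:Lambda} with $N = r+1$, the terms $j=k-1$ and $j=r+k$ contribute $k \ccw_{r-k}(a) - (r+k+1) \cw_{r+k}(a)$, and all other terms are lower. Thus $\Lambda(y^{r+1} a) = -(r+1) \ccw_{r-k}(a)$ up to lower terms. Since $\nabla y^{r+1}$ has leading term $(r+1) y^r$, the second statement follows from \eqref{eq:L0}.
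\end{proof}

Choose a total order on the pairs $(m,r) \in \Z \times \N$ in which those with $m>0$ come first, then those with $m<0$, and then those with $m=0$. An \emph{index} is a weakly increasing sequence $\bi = ((m_1,r_1),\dotsc,(m_q,r_q))$, with $q \ge 0$. It is \emph{positive} if all $m_j > 0$. Let $G_\bi \subseteq S_q$ be its stabilizer, and put
\[
  L_\bi(a_1 \otimes \dotsb \otimes a_q) = L_{m_1}(y^{r_1} a_1) \dotsm L_{m_q}(y^{r_q} a_q),
  \qquad
  V_\bi = \big( C(A)^{\otimes q} \big)^{G_\bi},
\]
where $G_\bi$ acts by signed permutations. For positive $\bi$, we may also regard $L_\bi$ as taking values in $\bigoplus_n C(W_n)$.

\begin{lem} \label{lem:straighten}
  Every universal class is equal, for all $A$ simultaneously, to a finite sum $\sum_\bi L_\bi \circ \omega_\bi$, where $\omega_\bi$ is a universal operation with $G_\bi$-invariant values.
\end{lem}

\begin{proof}
  \emph{Step 1.} We first straighten morphisms. Modulo diagrams with fewer crossings, the relations of \cite[Th.~1.2, Th.~1.3]{Sav19} and their rotations allow us to slide dots through crossings, to perform the second and third Reidemeister moves in all orientations, and to discard curls. They also allow us to slide tokens freely, and to move bubbles to the right edge without creating crossings. The usual induction on the number of crossings, which proves the spanning half of \cite[Th.~7.2]{BSW21}, thus rewrites any diagram in terms of one chosen reduced diagram for each matching of the endpoints, decorated by dots and tokens, with bubbles on its right. The moves used depend only on the diagram, and each is an equality of universal morphisms. So the result is an equality of universal morphisms. We choose the reduced diagrams to consist of caps, followed by a permutation of the through strands, followed by cups.

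  \emph{Step 2.} Consider the class of a universal endomorphism of an object $X$. We use induction on the length of $X$, and then on the number of pairs of letters in which $\sQ_-$ precedes $\sQ_+$. By \cite[Th.~1.2]{Sav19}, the identity of $\sQ_-\sQ_+$ is $tt'$ plus a universal morphism factoring through $\one$. If $X$ contains $\sQ_-\sQ_+$, we insert this relation and use the cyclic property of the trace to pass to earlier objects. Otherwise $X = \sQ_+^m \sQ_-^n$, and we apply Step~1. Diagrams with caps factor through shorter objects. Each remaining diagram is the tensor product of an upward diagram, a downward diagram, and some bubbles. It suffices to treat these three factors separately.

  \emph{Step 3.} Consider an upward diagram with $e$ dots, and work in $C(W_n)$ modulo universal classes of upward diagrams with fewer dots. Then dots slide through crossings, by \eqref{eq:dotslide}. After conjugating by a permutation, we may assume that the underlying permutation is a product of cycles $\sigma_m$ on consecutive strands, with the cycles in any order we wish. The dots and tokens on each cycle can be gathered on its first strand. The same moves show that $\cls{x_1^r a^{(1)} \sigma_m}$ is congruent to $L_m(y^r a)$. So our class is congruent to some $L_\bi \circ \omega$ with $\bi$ positive and $\sum_j r_j = e$. As the order of the cycles was arbitrary, we may average $\omega$ over $G_\bi$. Induction on $e$ completes this case, and downward diagrams are treated by rotation.

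  Finally, \eqref{eq:grass1}, \eqref{eq:grass2} and Lemma~\ref{lem:descend} express any product of bubbles universally in terms of products of the $L_0(y^r a)$. These supercommute, since they lie in the image of $\End(\one)$, so we may order and average them as well.
\end{proof}

\subsection{Linear independence}

Let $R = \kk[u_1,\dotsc,u_\ell]$. With $\zeta$ as in Theorem~\ref{theo:cyclotomic}, let $\widetilde{W}_n^\zeta$ be the quotient of $W_n \otimes R$ by the ideal generated by $\prod_{j=1}^\ell (x_1 - \zeta_j^{(1)} - u_j)$, and let $\widetilde{W}_0^\zeta = R$.

\begin{lem} \label{lem:cyclotomic}
  The maps $L_\bi$ induce an isomorphism of $R$-modules $\bigoplus_\bi V_\bi \otimes R \to \bigoplus_n C(\widetilde{W}_n^\zeta)$, where $\bi$ runs over the positive indices with all $r_j < \ell$.
\end{lem}

\begin{proof}
  If some $r_j \ge \ell$, the moves in Step~3 above let us place $r_j$ dots on the first strand, modulo terms with fewer dots. The cyclotomic relation then lowers the number of dots. Hence the map is surjective.

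  Let $B_n = A^{\otimes n} \rtimes S_n$. There is a homomorphism $W_n \to B_n$ that fixes $B_n$ and sends the $x_i$ to Jucys--Murphy elements, with $x_1 \mapsto 0$; see \cite[\S3]{Sav20}. We may precompose it with the automorphism $x_i \mapsto x_i + \zeta_j^{(i)} + u_j$ of $W_n \otimes R$. For $\nu \in \N^\ell$ with sum $n$, use the $j$-th of these maps on the $j$-th block of strands to obtain a homomorphism from the parabolic subalgebra $W_\nu \subseteq W_n$ to $B_\nu \otimes R$. Then
  \[
    M_\nu = W_n \otimes_{W_\nu} (B_\nu \otimes R)
  \]
  is a free right $B_\nu \otimes R$-module on the minimal coset representatives $w$ for $S_n/S_\nu$.

  We claim that $M_\nu$ is a $\widetilde{W}_n^\zeta$-module. Let $M_\nu^j$ be the right submodule generated by those $w$ for which $i = w^{-1}(1)$ lies in one of the first $j$ blocks. If $i$ lies in block $j$, it is the first element of that block. Write $w = w' s_1 \dotsm s_{i-1}$ with $w'(1) = 1$. By \eqref{eq:dotslide}, $x_1 w - w x_i$ is a combination of permutations $v$, decorated by tokens, with $v^{-1}(1) < i$. Therefore $x_1 - \zeta_j^{(1)} - u_j$ maps $M_\nu^j$ into $M_\nu^{j-1}$, which proves the claim.

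  Let $\mathcal{S}$ be the free supercommutative algebra on copies $p_m(C(A))$ of $C(A)$, for $m \ge 1$. There is a map $C(B_n) \to \mathcal{S}$ that sends a permutation decorated by tokens to the product, over its cycles, of the elements $p_m(a)$, where $m$ is the length of the cycle and $a$ is the product of its tokens. Take matrix traces on the $M_\nu$, apply this map to each block, and sum over $\nu$. We obtain an $R$-linear map
  \[
    \chi \colon \bigoplus_n C(\widetilde{W}_n^\zeta) \to \mathcal{S}^{\otimes \ell} \otimes R.
  \]
  On an element with $e$ dots, $\chi$ has degree at most $e$ in the $u_j$. To find the part of degree $e$, we may let dots slide through crossings and replace each dot in block $j$ by $u_j$. The cosets fixed by a permutation correspond to the distributions of its cycles among the blocks. So the top degree part of $\chi(L_\bi(a_1 \otimes \dotsb \otimes a_q))$ is
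  \[
    \prod_{i=1}^q \Big( \sum_{j=1}^\ell u_j^{r_i}\, p_{m_i,j}(a_i) \Big),
  \]
  where $p_{m,j}$ denotes $p_m$ in the $j$-th tensor factor. By the Vandermonde determinant, the sums $\sum_j u_j^r p_{m,j}(a)$, with $0 \le r < \ell$ and $a$ in a homogeneous basis of $C(A)$, freely generate $\mathcal{S}^{\otimes \ell}$ over the fraction field of $R$. Hence the images of a basis of $\bigoplus_\bi V_\bi$ have $R$-linearly independent top degree parts, and so are $R$-linearly independent.
\end{proof}

\begin{prop} \label{prop:PBW}
  The maps $L_\bi$ induce a linear isomorphism $\bigoplus_\bi V_\bi \to \Tr(\Heis_{A,k})$, where $\bi$ runs over all indices.
\end{prop}

\begin{proof}
  We recall two results. The basis theorem \cite[Th.~7.2]{BSW21} states that $\End(\one)$ is the free supercommutative algebra on the copies $\ccw_{r-k}(C(A))$ of $C(A)$, for $r \ge 0$, and that every morphism space is free over $\End(\one)$, acting at the right edge. A basis is given by one reduced diagram for each matching, with any number of dots and a token from $B$ on each strand.

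  The second result is \cite[Prop.~2.11]{RS20}. Suppose that a supercategory with objects $X_0, X_1, \dotsc$ has homogeneous bases $\bigsqcup_{l \le \min(m,n)} D_{m,l} D_l D_{l,n}$ of the spaces $\Hom(X_n,X_m)$, where $D_{m,n} \subseteq \Hom(X_n,X_m)$, $D_{n,n} = \{\id\}$, and $D_l$ spans a subalgebra $R_l$ of $\End(X_l)$. Then its trace is $\bigoplus_l C(R_l)$.

  By the basis theorem, this applies to the objects $\sQ_+^m \sQ_-^n$ with $m-n$ fixed, ordered by length. The outer factors are decorated cup and cap diagrams, and the middle algebras are $W_m \otimes W_n^{\mathrm{op}} \otimes \End(\one)$. The relation used in Step~2 of Lemma~\ref{lem:straighten} writes the identity of any object as a sum of morphisms factoring through objects $\sQ_+^m \sQ_-^n$, so restricting to these does not change the trace. Thus multiplication is a linear isomorphism
  \[
    \Big( \bigoplus_m C(W_m) \Big) \otimes \Big( \bigoplus_n C(W_n^{\mathrm{op}}) \Big) \otimes \End(\one) \to \Tr(\Heis_{A,k}).
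  \]
  The sum of the $V_\bi$ with $\bi$ positive maps onto the first factor by Step~3 of Lemma~\ref{lem:straighten}, and injectively by Lemma~\ref{lem:cyclotomic} with $\ell$ large. Neither argument depends on the chosen order, so rotation gives the same statement for the second factor. For the third factor we use Lemma~\ref{lem:descend}.
\end{proof}

\begin{prop} \label{prop:transfer}
  A universal class that vanishes for all split semisimple algebras vanishes for all symmetric Frobenius superalgebras.
\end{prop}

\begin{proof}
  Write the class as $\sum_\bi L_\bi \circ \omega_\bi$, using Lemma~\ref{lem:straighten}. For split semisimple $A$, Proposition~\ref{prop:PBW} shows that each $\omega_\bi$ induces the zero map to $C(A)^{\otimes q}$. By Proposition~\ref{prop:surfaces}, the same holds for all $A$. Now apply Lemma~\ref{lem:descend}.
\end{proof}

\subsection{The ground field}

In this subsection $A = \kk$ and $\tr = \id$. We omit tokens and set $\hbar = 1$.

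\begin{lem} \label{lem:positive}
  Relation \eqref{eq:cycle} holds, and \eqref{eq:bracket} holds when $mn>0$.
\end{lem}

\begin{proof}
  Here $W_n$ is the degenerate affine Hecke algebra. For $v \in \kk$, let $\kk_{n,v}$ be the one-dimensional module on which $s_i = 1$ and $x_i = v + i - \frac{n+1}{2}$. For a composition $\mu$ of $n$ with $l$ positive parts and $v \in \kk^l$, let $M(\mu,v)$ be the module induced from $\kk_{\mu_1,v_1} \otimes \dotsb \otimes \kk_{\mu_l,v_l}$.

  A symmetric polynomial $P$ in the $x_i$ is central and lies in every parabolic subalgebra, so it preserves each summand $w \otimes M$ of an induced module. The cycle $\sigma_n$ fixes no coset of a proper Young subgroup. Hence $P \sigma_n$ has trace zero on any finite-dimensional module induced from a proper parabolic subalgebra.

  Now let $\xi_j = \cls{P_j \sigma_{m_j}}$, for $1 \le j \le q$, with $P_j$ symmetric and $\sum_j m_j = n$. By the Mackey theorem \cite[Th.~3.5.2]{Kle05}, the restriction of $M(\mu,v)$ to $W_{m_1} \otimes \dotsb \otimes W_{m_q}$ has a filtration indexed by the matrices over $\N$ with row sums $m_j$ and column sums $\mu_i$. In each subquotient, the $j$-th tensor factor is induced from the parabolic subalgebra given by the $j$-th row. By the previous paragraph, only matrices with one nonzero entry in each row contribute to the trace. Thus
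  \begin{equation} \label{eq:mackey}
    \trace \big( \xi_1 \dotsm \xi_q \,\big|\, M(\mu,v) \big)
    = \sum_\pi \prod_{i=1}^l \trace \Big( \prod_{\pi(j) = i} \xi_j \,\Big|\, \kk_{\mu_i,v_i} \Big),
  \end{equation}
  where $\pi$ runs over the maps $\{1,\dotsc,q\} \to \{1,\dotsc,l\}$ with $\sum_{\pi(j)=i} m_j = \mu_i$, and the inner products are taken in their original order.

  The modules $M(\mu,v)$ detect all nonzero elements of $C(W_n)$. Indeed, write such an element as a combination of the $L_\bi$, choose a term with the largest number $q$ of factors, and let $\mu = (m_1,\dotsc,m_q)$. By \eqref{eq:mackey}, only terms whose $m_j$ are a rearrangement of $\mu$ contribute to the trace on $M(\mu,v)$. Each contributes a nonzero polynomial in $v$, and distinct indices contribute disjoint sets of monomials.

  If $l \ge 2$, then \eqref{eq:mackey} shows that both sides of \eqref{eq:cycle}, and both sides of \eqref{eq:bracket} for $m,n>0$, have trace zero on $M(\mu,v)$. It remains to compare them on one-dimensional modules. For \eqref{eq:cycle} this is immediate. On $\kk_{m+n,v}$, the element $L_{m+n}(h)$ has trace $h(v)$, while $L_m(f) L_n(g)$ has trace $f(v + \frac{n}{2}) g(v - \frac{m}{2})$. This proves \eqref{eq:bracket} for $m,n>0$. The case $m,n<0$ follows, since rotation reverses products and $\{f,g\}_{-m,-n} = -\{f,g\}_{m,n}$.
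\end{proof}

\begin{lem} \label{lem:rank-one}
  Relation \eqref{eq:bracket} holds for $(m,n) = (1,-1)$ and for $(m,n) = (0,\pm 1)$.
\end{lem}

\begin{proof}
  Let a subscript on a cup or cap indicate a number of dots, and write $x_+$ and $x_-$ for dots on the upward and downward strand. By \cite[Th.~1.2, \S2.2]{Sav19}, we have $x_\pm t - t x_\pm = cd$ and
  \[
    t't = \id + \sum_{r,s \ge 0} \ccw_{-r-s-2}\, c'_s d_r,
    \qquad
    tt' = \id + \sum_{r,s \ge 0} \cw_{-r-s-2}\, c_r d'_s.
  \]
  Closing up the left curl relation of \cite[Th.~1.3]{Sav19} gives $d_q t' c_p = \sum_{s \ge 0} \ccw_{p-s-1} \cw_{q+s}$.

  Let $f$ and $g$ be monomials with $fg = y^N$, and put $F = f(x_+) g(x_-)$. Dots slide along cups and caps, so $Ft - tF = \sum_{p+q=N-1} c_p d_q$. Therefore
  \begin{align*}
    [L_1(f), L_{-1}(g)]
    &= - \cls{(Ft - tF) t'} - \sum_{r,s \ge 0} \ccw_{-r-s-2} \cw_{N+r+s} + \sum_{r,s \ge 0} \ccw_{N+r+s} \cw_{-r-s-2}, \\
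    \cls{(Ft - tF) t'} &= \sum_{p=0}^{N-1} \sum_{s \ge 0} \ccw_{p-s-1} \cw_{N-1-p+s}.
  \end{align*}
  Every term has the form $\ccw_i \cw_j$ with $i+j = N-2$. Its coefficient in the commutator is $-N - (-i-1)$ if $i \le -2$, it is $-(N-1-i)$ if $-1 \le i \le N-1$, and it is $i-N+1$ if $i \ge N$. In each case this equals $-(j+1)$. Hence
  \[
    [L_1(f), L_{-1}(g)] = \cls{\Lambda(fg)} = -L_0(\nabla(fg)) + k f(0) g(0),
  \]
  which is \eqref{eq:bracket} for $(m,n) = (1,-1)$.

  Put $O(u) = \sum_{r \in \Z} \ccw_r u^{-r-1}$. By \eqref{eq:grass2}, $O(u)^{-1} = -\sum_r \cw_r u^{-r-1}$. So $\Lambda(h)$ is the coefficient of $u^{-1}$ in $h(u) O'(u)/O(u)$. The bubble slide relation \cite[Th.~1.3]{Bru18}, written with generating functions as in \cite[\S3]{BSW20}, is
  \[
    \id_{\sQ_+} \otimes\, O(u) = O(u) \otimes \big( 1 - (u-x)^{-2} \big).
  \]
  The logarithmic derivative of $1 - (u-x)^{-2}$ is $(u-x-1)^{-1} + (u-x+1)^{-1} - 2(u-x)^{-1}$. Thus
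  \[
    \id_{\sQ_+} \otimes\, \Lambda(h) - \Lambda(h) \otimes \id_{\sQ_+} = (\nabla^2 h)(x).
  \]
  Together with its rotation and \eqref{eq:L0}, this gives $[L_0(f), L_{\pm 1}(g)] = \pm L_{\pm 1}(g \nabla f)$, as required.
\end{proof}

\begin{prop} \label{prop:field}
  For $A = \kk$, relation \eqref{eq:bracket} holds for all $m$ and $n$.
\end{prop}

\begin{proof}
  Write $\fW = W_{1+\infty} = \bigoplus_m \fW_m$, with $K \in \fW_0$, and let $\phi \colon \fW \to \Tr(\Heis_{\kk,k})$ be the linear map $w_m \mapsto L_m$, $K \mapsto k$. Call a pair $(X,Y)$ \emph{good} if $\phi[X,Y] = [\phi X, \phi Y]$. For $n \ne 0$ the operator $f \mapsto f(y + \frac{n}{2}) - f(y - \frac{n}{2})$ is surjective. It follows that $\fW_1$ generates $\fW_{>0}$, that $\fW_{-1}$ generates $\fW_{<0}$, and that $[\fW_1,\fW_{-1}] = \fW_0$.

  The map $\phi$ is a homomorphism on $\fW_{>0}$ and $\fW_{<0}$ by Lemma~\ref{lem:positive}, and on $\fW_0$ since $\End(\one)$ is commutative. For $X \in \fW_0$, the $Y \in \fW_{>0}$ with $(X,Y)$ good form a subalgebra, which contains $\fW_1$ by Lemma~\ref{lem:rank-one}. So $\phi$ is a homomorphism on $\fW_{\ge 0}$, and likewise on $\fW_{\le 0}$.

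  Let $X \in \fW_1$. We now know that $(X,Y)$ is good for $Y \in \fW_n$ with $n \ge -1$. For $n \le -2$ we may take $Y = [Y',Y'']$ with $Y' \in \fW_{-1}$ and $Y'' \in \fW_{n+1}$. By descending induction,
  \[
    [\phi X, \phi Y] = [\phi [X,Y'], \phi Y''] + [\phi Y', \phi [X,Y'']] = \phi [X,Y],
  \]
  where the last step takes place in $\fW_{\le 0}$. The same argument applies to $X \in \fW_{-1}$. Finally, the $X$ for which all pairs $(X,Y)$ are good form a subalgebra, and $\fW_{\pm 1}$ generate $\fW$.
\end{proof}

\subsection{Semisimple algebras}

\begin{prop} \label{prop:ss}
  Relations \eqref{eq:cycle} and \eqref{eq:bracket} hold for split semisimple $A$.
\end{prop}

\begin{proof}
  Let $A$ be as in \eqref{eq:ss}, let $B$ consist of matrix units, and let $e_i$ be the unit $E_{11}$ of the $i$-th factor. The $e_i$ form a basis of $C(A)$, so it suffices to use them as labels. We have
  \[
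    e_i \diamond e_j = \delta_{i,j} \lambda_i e_i, \qquad \kappa e_i = \lambda_i^2 e_i, \qquad \tr(e_i) = \lambda_i^{-1}.
  \]
  We work in the Karoubi envelope of $\Heis_{A,k}$, which has the same trace.

  Fix $i$, and write $e = e_i$ and $\lambda = \lambda_i$. In the presentation of \cite[Th.~1.2]{Sav19}, take every given token to be $e$ and place $e$ at every endpoint. In each sum over dual bases, only the term with $b = e$ and $b^\vee = \lambda e$ survives. We obtain the relations for the ground field, with a factor $\lambda$ for each such sum and a factor $\lambda^{-1}$ for each occurrence of $\tr$. The relations are homogeneous when dots and these sums have degree $1$, and $\tr$, $c'$, $d'$ have degrees $-1$, $-k$, $k$. So there is a monoidal functor $\Phi$ from $\Heis_{\kk,k}$ to the Karoubi envelope, given by $\sQ_\pm \mapsto (\sQ_\pm, e)$ and
  \[
    x \mapsto \lambda^{-1} x, \quad s \mapsto s, \quad c \mapsto c, \quad d \mapsto d, \quad c' \mapsto \lambda^k c', \quad d' \mapsto \lambda^{-k} d'.
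  \]
  It sends $\ccw_r$ to $\lambda^{-k-r} \ccw_r(e)$ and $\cw_r$ to $\lambda^{k-r} \cw_r(e)$, and hence $\Lambda(y^N)$ to $\lambda^{1-N} \Lambda(y^N e)$. By \eqref{eq:Ln} and \eqref{eq:L0}, the induced algebra homomorphism of traces satisfies
  \[
    \Phi(L_m(f)) = L_m \big( f(y/\lambda)\, e \big) \qquad \text{for all } m \in \Z.
  \]
  Applying $\Phi$ to Lemma~\ref{lem:positive} and Proposition~\ref{prop:field} gives \eqref{eq:cycle} for $a = e_i$ and \eqref{eq:bracket} for $a = a' = e_i$.

  Now let $i \ne j$. Since $e_i A e_j = 0$, the inversion relation restricts to the statement that $t$ is invertible on $(\sQ_+,e_i)(\sQ_-,e_j)$. So all crossings between a strand labelled $e_i$ and one labelled $e_j$ are invertible. Dots slide through them, by \eqref{eq:dotslide}. Crossings of two equally oriented strands slide across a third strand, by rotating the braid relation. Thus, if $g$ and $h$ are the endomorphisms defining $L_m(f e_i)$ and $L_n(f' e_j)$ with $m,n \ne 0$, then $g \otimes h$ is conjugate to $h \otimes g$, and their classes commute. By the case already proved, $L_0(f e_i)$ lies in the unital subalgebra generated by the elements $L_{\pm 1}(f' e_i)$. So the classes commute for all $m$ and $n$, which is \eqref{eq:bracket} for $a = e_i$ and $a' = e_j$.
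\end{proof}

\section{Proofs of theorems} \label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:main}}

Fix $m$, $n$, $f$, and $g$. The difference of the two sides of \eqref{eq:bracket} is a universal class $A^{\otimes 2} \to \Tr(\Heis_{A,k})$. It vanishes for split semisimple $A$ by Proposition~\ref{prop:ss}, and hence for all $A$ by Proposition~\ref{prop:transfer}. So the linear map
\[
  \fW(A) \to \Tr(\Heis_{A,k}), \qquad w_m(h) \mapsto L_m(h), \quad K \mapsto k,
\]
carries the bracket to the commutator. For $k \ne 0$ this map is injective by Proposition~\ref{prop:PBW}. This confirms that Definition~\ref{def:W}, which does not involve $k$, defines a Lie superalgebra.

For every $k$, we therefore have a superalgebra homomorphism $U(\fW(A))/(K-k) \to \Tr(\Heis_{A,k})$. By the Poincar\'e--Birkhoff--Witt theorem, ordered multiplication of the $w_m(y^r a)$ gives a linear isomorphism $\bigoplus_\bi V_\bi \to U(\fW(A))/(K-k)$. The composite of these two maps is the isomorphism of Proposition~\ref{prop:PBW}. Hence our homomorphism is bijective.

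In the graded case, the copairing and $\diamond$ have degree $\Delta$, and $\kappa$ has degree $2\Delta$. The bubbles $\ccw_r(a)$ and $\cw_r(a)$ have degrees $(r+k)\Delta + \deg a$ and $(r-k)\Delta + \deg a$. So the bracket is homogeneous, and $L_m(y^r a)$ has degree $r\Delta + \deg a$ for every $m$. \qed

\subsection{Proof of Theorem~\ref{theo:cycle}}

Since $P$ is symmetric, the polynomial on the right side of \eqref{eq:cycle} is even in $\hbar$. The difference of the two sides is thus a universal class $A \to \Tr(\Heis_{A,k})$. It vanishes by Propositions~\ref{prop:ss} and~\ref{prop:transfer}. \qed

\subsection{Proof of Theorem~\ref{theo:cyclotomic}}

By \cite[\S1]{Sav19}, applied to $A^{\mathrm{op}}$ with the trivial grading, $\Heis_{A,-\ell}$ acts by induction and restriction on right modules over the algebras $W_n^\zeta$. Each $W_{n+1}^\zeta$ is free of finite rank over $W_n^\zeta$ \cite[\S6]{Sav20}, so the action preserves finitely generated projective modules. The trace of the category of these modules is $\bigoplus_n C(W_n^\zeta)$. By Theorem~\ref{theo:main}, it is a $\fW(A)$-module with $K = -\ell$.

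Restriction kills $W_0^\zeta$, so $w_m(h)$ annihilates $1$ for $m<0$. For $g \in W_n$, the class $\cls{g}$ sends $1$ to the image of $g$ in $C(W_n^\zeta)$, so $1$ generates the module. Finally, cocenters commute with base change. Setting $u_1 = \dotsb = u_\ell = 0$ in Lemma~\ref{lem:cyclotomic} identifies $\bigoplus_n C(W_n^\zeta)$, as a graded vector space, with the free supercommutative algebra on $\ell$ copies of $C(A)$ in each degree $m \ge 1$. The character formula follows. \qed

\end{document}
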